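# Nearly Logarithmic Memory Reallocation for Comparable Sizes, and a Quadratic Improvement in General

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a resizable allocator for the Memory Reallocation Problem with worst-case expected overhead $\log^2\varepsilon^{-1}\,(\log\log\varepsilon^{-1})^{O(1)}$. The best previous bound, due to Jin, is $O(\log^4\varepsilon^{-1}(\log\log\varepsilon^{-1})^2)$. When item sizes are within a constant factor of each other, our overhead is $\log\varepsilon^{-1}\,(\log\log\varepsilon^{-1})^{O(1)}$. This matches the known lower bound up to the $\log\log$ factors.

## 1. Introduction

Items are inserted and deleted online and must occupy disjoint intervals of the memory $[0,1]$. Their total size $V$ never exceeds $1-\varepsilon$. The *overhead* of an update is the total size of the items moved, divided by the size of the updated item. An allocator is *resizable* if it uses only $[0,V+\varepsilon]$. A *worst-case expected* bound holds in expectation for every update of every sequence fixed in advance. Only movement is charged, not computation.

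**Previous results.**

- The folklore allocator has overhead $O(\varepsilon^{-1})$.
- Kuszmaul [3] obtained $O(\log\varepsilon^{-1})$ for items of size at most $\varepsilon^4$.
- Farach-Colton, Kuszmaul, Sheffield and Westover [1] obtained $\varepsilon^{-1/2}\operatorname{polylog}\varepsilon^{-1}$ for arbitrary items. They also proved an $\Omega(\log\varepsilon^{-1})$ lower bound for resizable allocators, using two sizes of ratio less than 2.
- Jin [2] obtained $O(\log^4\varepsilon^{-1}(\log\log\varepsilon^{-1})^2)$, proved an $\Omega(\log\varepsilon^{-1})$ lower bound for all online allocators, and asked to close the gap.

**New results.** Let $J$ be the smaller of $\log\varepsilon^{-1}$ and the number of intervals $[2^{-i},2^{1-i})$ that contain an item size.

**Theorem 1.** There is a randomized resizable allocator with worst-case expected overhead
$$J\cdot\log\varepsilon^{-1}\cdot(\log\log\varepsilon^{-1})^{O(1)}.$$

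For arbitrary sizes this lowers the exponent of the logarithm from 4 to 2. A gap of about $\log\varepsilon^{-1}$ remains in that case. For sizes of bounded ratio, including Kuszmaul's range $(\varepsilon,2\varepsilon)$, the exponent is 1, which is optimal for the bounded-ratio problem.

Theorem 1 follows from a statement that counts moved items and allows any size ratio.

**Theorem 2.** Suppose the items have positive integer sizes with total at most $2^L$. They can be kept in a prefix of memory, without gaps, so that each update moves $L(\log L)^{O(1)}$ items in expectation.

**Overview.** A deleted item leaves a *ghost*. We refill its hole by trading about $L$ items between two random samples, one beside the hole and one near the end of memory. Carrying a fresh sample to the end through $L$ geometric levels for every deletion would cost $L^2$.

Instead, we gather ghosts into larger and larger groups, $O(\log L)$ times in all. For a group of $L^{\Theta(\sigma)}$ ghosts, about $L/\sigma$ items per ghost suffice, and we can afford to carry these across about $\sigma$ levels. These lighter samples come in $O(\sigma)$ kinds. A scheduling lemma supplies $K$ kinds across $h$ levels at cost about $K+h$ rather than $Kh$. The sampling rates come from maximizing a concave potential.

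Substitution from the end of memory and randomly timed rebuilds come from [1]. The use of equal-sum trades found by sunflower-type arguments comes from [2]. We also use the logarithmic method [9], Hennie–Stearns zones [10] and buffer trees [11].

**Notation.** We take $L$ to be a large power of two. The symbol $\tilde O$ hides powers of $\log L$, and "w.h.p." means with probability $1-2^{-\omega(L)}$. In formulas, an item stands for its size. For a vector $z$ indexed by items, $|z|$ is its $\ell_1$ norm and $\operatorname{val}z=\sum_y z_y\,y$. Set
$$P=L^{20},\qquad H=3L,\qquad \gamma=(\log L)^{-3},\qquad T_b=P^{b+4}.$$

## 2. Theorem 2 implies Theorem 1

Put $\varepsilon'=\varepsilon/2$. We use the relocatable allocator of [1, §4.2]. It keeps items of size at most $\varepsilon'^4$ in an interval exceeding their total size by at most $\varepsilon'$, with expected overhead $O(\log\varepsilon^{-1})$. It can shift this interval by any $s>\varepsilon'^4$ while moving expected size $O(s)$.

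Place this interval directly after the larger items. Round the larger items up to multiples of $\varepsilon'^5$, which wastes at most $\varepsilon'$. It remains to store, without gaps, integer items of total size at most $2^L$, where $L=O(\log\varepsilon^{-1})$. They fall into $O(J)$ dyadic size classes.

Run Theorem 2 separately on each class, in a virtual memory. An update of size $x$ moves total size $Z$ there, where $\mathbb EZ=\tilde O(L)x$.

Consider a class of current total size $V$. For $0\le k\le L$, fix a uniformly shifted grid of spacing $2^k$. Let $g_k$ be its last point not exceeding $V-2^{k+1}$, and let $c_k$ be the first item boundary at or after $g_k$. Then $c_L=0$, and we set $c_{-1}=V$. *Piece $k$* consists of the items between $c_k$ and $c_{k-1}$. In real memory, store all pieces in order of decreasing $k$, breaking ties by class.

The cut $c_k$ changes only if $g_k$ changes or lies in an item that is moved or deleted. The first event has probability at most $x/2^k$. Also, $g_k$ is uniform on $(V-3\cdot2^k,V-2\cdot2^k]$, and these ranges are disjoint. Hence
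$$\sum_k2^k\Pr[c_k\text{ changes}]\le(L+2)x+\mathbb EZ.$$
If $k\ge-1$ is the largest index of a changed cut, interleaving causes extra movement only in pieces of index at most $k+1$. These have total size $O(J2^k)$. The expected overhead is therefore $\tilde O(JL)$. ∎

The rest of the paper proves Theorem 2.

## 3. Sampling weights

### 3.1 A concave potential

Let $w\ge0$ be a vector indexed by items. Put $z_y=n_y^+-n_y^-$, where the $n_y^\pm$ are independent Poisson variables of mean $w_y/2$. Define
$$p_w(x)=\Pr[\operatorname{val}z=x],\qquad \Phi(w)=-\ln p_w(0).$$
Fourier inversion gives
$$p_w(x)=\frac1{2\pi}\int_0^{2\pi}\cos(x\theta)\exp\Big(-\sum_yw_y(1-\cos y\theta)\Big)d\theta,$$
so $p_w$ is largest at 0. Let $\langle\cdot\rangle$ denote expectation for the density on $\theta$ proportional to the exponential. Then
$$\partial_x\Phi=\langle1-\cos x\theta\rangle=1-\frac{p_w(x)}{p_w(0)},\qquad \partial_x\partial_y\Phi=-\operatorname{Cov}(\cos x\theta,\cos y\theta).\tag{1}$$
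Thus $\Phi$ is nondecreasing and concave.

Moreover, **$\partial_x\Phi$ is nonincreasing in every coordinate of $w$.** This is Ginibre's inequality [7]. To prove it, write the covariance using two copies $\theta=\alpha+\beta$ and $\theta'=\alpha-\beta$. It becomes a positive multiple of
$$\iint\sin x\alpha\,\sin y\alpha\,\sin x\beta\,\sin y\beta\,\exp\Big(2\sum_sw_s\cos s\alpha\cos s\beta\Big)d\alpha\,d\beta.$$
Expanding the exponential expresses this as a sum of squares.

All weights below satisfy $|w|\le2^{4L}$. Chebyshev's inequality then gives $0\le\Phi(w)\le H$.

**Coordinates.** Given a set $S$ of items, choose a maximal subset $e_1,\dots,e_D$ with distinct subset sums. Since $2^D\le D2^L+1$, we have $D\le2L$. By maximality, every $y\in S$ equals $\sum_i\psi_i(y)e_i$ for some $\psi(y)\in\{-1,0,1\}^D$. Extend $\psi$ linearly to vectors indexed by $S$. The *value* of $t\in\mathbb Z^D$ is $\sum t_ie_i$.

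A *span* is a power of two $\sigma\le L/4$. For each span put
$$R=\lceil2^{\sigma/2}\rceil,\qquad \eta_\sigma=2^{-\sigma}/P,\qquad \eta'_\sigma=L^{12}\eta_\sigma.$$
Let $\beta_\sigma(S)$ be the natural logarithm of the number of signed sums of at most $L^3R$ elements of $S$, with repetition allowed. It is monotone in $S$ and lies in $[0,L]$.

**Lemma 3.**

(a) If $\partial_x\Phi(w)\le2\eta'_\sigma$ for all $x\in S$, then $\Phi(w)\ge\beta_\sigma(S)-1$.

(b) If $w$ is supported on $S$ and $|w|\le2H/\eta_\sigma$, then $\Phi(w)\le\beta_\sigma(S)+\tilde O(L/\sigma)$.

*Proof.* (a) We have $1-\cos\sum_{i\le m}\alpha_i\le m\sum_{i\le m}(1-\cos\alpha_i)$. So each sum $X$ counted by $\beta_\sigma(S)$ satisfies
$$1-p_w(X)/p_w(0)\le2\eta'_\sigma L^6R^2\le1/2.$$
The claim follows because $\sum_Xp_w(X)\le1$.

(b) Let $U\subseteq\mathbb R^D$ be spanned by the integer vectors of value zero and sup norm at most $R$. Let $d$ be its codimension. Some $d$ coordinate vectors span a complement of $U$, and their combinations with coefficients in $\{0,\dots,R\}$ have distinct values. Hence $(R+1)^d\le dR2^L+1$, so $d=O(L/\sigma)$.

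Since $\mathbb E\|\psi(z)\|_2^2\le D|w|$, we have $\|\psi(z)\|_2\le L^{12}R$ with probability at least $1/2$. Cover the projection of this ball onto $U^\perp$ by $(3L^{12})^d$ cubes of side $R$.

Two integer vectors projecting into the same cube differ by a vector within $R\sqrt D$ of $U$. Subtracting an integer combination of at most $D$ generators of $U$ reduces the sup norm of the difference to at most $2DR$, without changing its value. Its $\ell_1$ norm is then at most $L^3R$. So the integer vectors in the ball take at most $(3L^{12})^de^{\beta_\sigma(S)}$ values. Since $p_w$ is largest at 0, the claim follows. ∎

### 3.2 Generations

We maintain disjoint sets $G_L,\dots,G_0$, called *generations*, built in this order. Rebuilding one rebuilds all those of smaller index. Between rebuilds $G_j$ is fixed, and its deleted members remain in it as *ghosts*. Generation $j$ is *deep* if $2^j\ge P^7$, and *shallow* otherwise.

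For each span, define
$$\operatorname{ep}_\sigma(j)=\lfloor\sigma\beta_\sigma(G_{>j})/L\rfloor\in\{0,\dots,\sigma\}.$$
Deep generations with the same value form an *epoch*. Each epoch is an interval of indices.

A deep generation carries the following $O(\log L)$ weight vectors, supported on $G_j$. Each has a price and a context, and the context depends only on larger indices.

| Family | Weight | Price | Context |
|---|---|---|---|
| basic | $v_j$ | $1/4$ | $\sum_{i>j}v_i$ |
| coarse, for each $\sigma$ | $w'_j$ | $\eta'_\sigma$ | $\sum_{i>j}w'_i$ |
| fine, for each $\sigma$ | $w_j$ | $\eta_\sigma$ | $\bar w_j=\sum_{i>j}w'_i+\sum_{i>j,\ \text{same epoch}}w_i$ |

A *chain* consists of all deep generations for a basic or coarse family, and of one epoch for a fine family.

For shallow $j$, put $\rho=\gamma2^{-j}$. Let $p_G$ be the law of $\sum_{y\in G}z_yy$, where independently $z_y=\pm1$ with probability $\rho/2$ each, and $z_y=0$ otherwise. Its Fourier transform is nonnegative, so it too is largest at 0. Also $p_G(0)\ge e^{-H}$.

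**Lemma 4.** There is a power of two $A=\tilde O(L)$, with $A\ge H$, such that the following holds. Given the generations of larger index and a set $S$ of at most $2^L$ items, we can deterministically choose $G_j\subseteq S$ with $|S\setminus G_j|\le A2^j$ and these properties.

(a) If $j$ is shallow, then $p_{G_j-x}(x)\ge\frac12p_{G_j-x}(0)$ for all $x\in G_j$.

(b) If $j$ is deep, consider any family, with price $\eta$ and context $\bar w$. For some $\delta_j\in[1/L,1]$, its weight $w$ maximizes $\Phi(\bar w+w)-\eta|w|$ over vectors on $G_j$ with $0\le\eta w_y\le\delta_j\gamma2^{-j}$. Moreover, $\partial_x\Phi(\bar w+w)\le2\eta$ for all $x\in G_j$.

(c) Along every chain, the weights have total norm at most $H/\eta$, and $\sum_j\delta_j\le4$.

*Proof.* Start with $G=S$.

In the shallow case, repeatedly remove an item $x$ violating (a). For such an item,
$$p_G(0)=(1-\rho)p_{G-x}(0)+\rho\,p_{G-x}(x)\le(1-\rho/2)p_{G-x}(0).$$
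There are therefore at most $2H/\rho$ removals.

In the deep case, give each family a parameter $\delta$, initially 1. Let $V\ge0$ be the maximum of its objective minus $\Phi(\bar w)$. This cannot increase when $G$ or $\delta$ shrinks. Apply the following rules while possible.

1. If a family has $\delta>1/L$ and $V\le\delta H/2$, halve its $\delta$.
2. If a maximizer $w$ of a family has $\partial_x\Phi(\bar w+w)>2\eta$ for some $x\in G$, remove $x$.

We always have $V\le\delta H$. In rule 2, optimality forces $w_x$ to be at its upper limit. For any feasible $\tilde w$ with $\tilde w_x=0$, concavity bounds the change of the objective by
$$\sum_y(\partial_y\Phi-\eta)(\tilde w_y-w_y)\le-\eta w_x=-\delta\gamma2^{-j},$$
because optimality makes every term nonpositive. So each family causes at most $H2^j/\gamma$ removals for each of its $O(\log L)$ values of $\delta$. This proves the size bound and (b).

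At termination, $\delta_j\le\max(1/L,2V_j/H)$. Along a chain, each context dominates the previous context plus the previous weight. The quantities $V_j+\eta|w|=\Phi(\bar w+w)-\Phi(\bar w)$ therefore sum to at most $H$. This gives (c). ∎

Let $\Gamma$ be the current set of ghosts. The data structure will guarantee
$$|G_j|\le4A2^j,\qquad|\Gamma\cap G_j|\le2^j.\tag{2}$$

For $y\in G_j$, put $\lambda_y=2(v_j)_y$ if $j$ is deep, and $\lambda_y=4\rho$ otherwise. Then $\lambda_y\le8\gamma2^{-j}$. Summing over all deep generations, or over one shallow generation, gives
$$\sum_y\lambda_y=\tilde O(L),\qquad\sum_{y\in\Gamma}\lambda_y\le32\gamma.\tag{3}$$

A *relation* for $x$ is a set of at most $100A$ distinct live items, with signs, whose signed sum is $x$.

**Lemma 5.** Every $x\in G_j$, live or not, has a random relation that contains any given set $T$ of signed items with probability at most $\prod_{y\in T}\lambda_y$. It uses only $G_{\ge j}$ if $j$ is deep, and only $G_j$ if $j$ is shallow.

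*Proof.* For deep $j$, take the Poisson variables for $v=\sum_{i\ge j}v_i$ and condition on $\operatorname{val}z=x$. View them as a multiset of signed items. By (1) and Lemma 4, $p_v(x)\ge p_v(0)/2$. The expected number of ordered tuples of distinct occurrences with prescribed types $\pm y_1,\dots,\pm y_k$ is
$$\frac{p_v(x\mp y_1\cdots\mp y_k)}{p_v(x)}\prod_i\frac{v_{y_i}}2\le2\prod_i\frac{v_{y_i}}2.\tag{4}$$
Hence a ghost occurs with probability $O(\gamma)$, an item is repeated with probability at most $\sum v_y^2=o(1)$, and the expected length is at most $8H$.

For shallow $j$, condition the signed sum on $G_j-x$ to equal $x$. We have $p_{G_j-x}(0)\ge(1-\rho)^{|T|}p_{G_j-x-T}(0)$. So $T$ occurs with probability at most
$$(\rho/2)^{|T|}\,p_{G_j-x-T}(0)/p_{G_j-x}(x)\le2\rho^{|T|}.$$
A ghost occurs with probability $O(\gamma)$, and the expected length is at most $16A$.

In both cases the outcome is a relation with probability at least $1/2$. Conditioning on this loses another factor 2, which the definition of $\lambda$ absorbs for nonempty $T$. ∎

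For a span $\sigma$ and an item $y$ of a deep generation $j$, put $u_y=\eta_\sigma(w_j)_y\le\gamma2^{-j}$.

**Lemma 6.** Within one epoch, $\sum_yu_y=\tilde O(L/\sigma)$ and $\sum_{y\in\Gamma}u_y\le4\gamma$.

*Proof.* The second bound follows from (2) and Lemma 4(c).

Let the epoch have indices $l,\dots,f$. By monotonicity of the derivatives, Lemma 3(a) applies to $S=G_{>j}$ and any weight dominating $\sum_{i>j}w'_i$. Telescoping and Lemma 3 give
$$\sum_{l<j\le f}\eta_\sigma|w_j|\le\Phi(\bar w_l)-\Phi(\bar w_f)\le\beta_\sigma(G_{>l})-\beta_\sigma(G_{>f})+\tilde O(L/\sigma).$$
The two $\beta$ values differ by less than $L/\sigma$, by the definition of an epoch.

For index $l$, the vector $w'_l$ is feasible in the maximization defining $w_l$. Thus
$$\eta_\sigma|w_l|\le\Phi(\bar w_l+w_l)-\Phi(\bar w_l+w'_l)+\eta_\sigma|w'_l|=\tilde O(L/\sigma),$$
by both parts of Lemma 3 with $S=G_{\ge l}$. ∎

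## 4. Conveyors

A *conveyor* has $K$ queues of $N$ blocks each, where $K,N$ are powers of two and $4\le K\le L$. At most $N$ requests arrive online. Each asks for the next unused block of a specified queue.

**Lemma 7.** We can assign each block, used or not, a level in $\{0,\dots,\log N\}$ so that:

(a) At most $O(K2^k)$ blocks have level at most $k$.

(b) Levels change only just before a request is served, and the requested block then has level 0.

(c) For each request of a fixed sequence, the changes occur within levels $0,\dots,k^*$, where $\mathbb E[K2^{k^*}]=\tilde O(K+\log N)$.

*Proof.* Time counts served requests. Let $n_g(t)$ count the requests to queue $g$ up to time $t$, with $n_g(t)=0$ for $t\le0$. Set
$$a_k(g,t)=2^k+n_g(t)-n_g(t-K2^k),\qquad F_k(g,t)=n_g(t)+\sum_{i\le k}a_i(g,t).$$
A *$k$-reset* at time $t$ sets $I_i(g)=(n_g(t),F_i(g,t)]$ for all $g$ and all $i\le k$. All levels are reset at time 0. A block's level is the least $i<\log N$ whose interval contains its index, or $\log N$ if there is none. Since $\sum_ga_k(g,t)\le2K2^k$, part (a) holds.

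Choose a power of two $Q=O(\log L)$ with $Q\ge\log(KQ)+3$, and put $M=8Q=2^m$. Levels with $2^k<M$ are reset before every request, which gives (b). For the other levels we will ensure
$$n_g(t)-n_g(s)\le a_k(g,s)/Q,\tag{5}$$
where $s$ is the last time $I_k$ was set. Write $\alpha\ge2^k/Q$ for the right side. Then
$$F_{k-1}(g,t)-F_{k-1}(g,s)\le\alpha+\sum_{i<k}\min(\alpha,K2^i)\le\alpha(\log(KQ)+3)\le a_k(g,s).$$
So the intervals stay nested, and a $k$-reset changes levels only within $0,\dots,k+1$.

*Checkpoints.* Divide time into level-$k$ *frames* of length $2^k/(4Q)$, and put $\omega=K2^k/M$. Time 0 is a checkpoint. After a checkpoint $\tau$, the next one is the first frame boundary $\tau'$ at which one of the following holds.

- *Timeout:* $\tau'-\tau=\omega/2$.
- *Alarm for $g$:* $n_g(\tau')-n_g(s)\ge a_k(g,s)/(2Q)$ for some $s\in[\tau,\tau')$.

We perform one $k$-reset in the frame starting at each checkpoint. This ensures (5), because the alarm threshold is overshot by at most two frames. Regard this reset as a *job* requiring $K2^k$ units of work within its frame.

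*Claim: the jobs whose frames lie in a time interval $I$ require $\tilde O(K+\log N)|I|$ work.*

Only $O(\log(KQ))$ relevant levels have $K2^k>|I|$, and each contributes at most $4QK|I|$. At each remaining level, timeouts contribute $O(M|I|)$.

The remaining alarms depend only on requests in $I$ and the preceding $2|I|$ steps. To count them, discard all other requests and let time range over $\mathbb Z$. Fix $g$, with $n$ requests remaining, and put
$$b_k(t)=a_k(g,t)/2^k,\qquad\Psi_k=\sum_t\ln b_k(t)\in[0,Kn].$$
The number $b_k(t)$ is the mean of the $M$ numbers $b_{k-m}(t-i\omega)$, $0\le i<M$. Let $\Delta_k(t)\ge0$ be the logarithm of their mean minus the mean of their logarithms. Then $\sum_t\Delta_k(t)=\Psi_k-\Psi_{k-m}$, so
$$\sum_{k,t}\Delta_k(t)\le mKn.$$

Take an alarm with interval $(s,\tau']$, and any of the at least $\omega/2$ times $t\in[\tau',s+\omega]$. The term $i=0$ is at least $4b_k(s)$. The windows of the other terms lie in $(s-K2^k,s]$, so one of those terms is at most $2b_k(s)$. Replacing these two terms by their average shows that $\Delta_k(t)=\Omega(1/M)$.

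The level-$k$ alarms using a given $t$ have disjoint intervals inside $(t-\omega,t]$. Each multiplies the quantity "$2^k$ plus the number of requests to $g$ since $t-\omega$" by at least $1+1/(2Q)$. So there are $O(Q\log K)$ of them. The alarms for $g$ therefore require $O(M^2Q\log K)\,mKn=\tilde O(Kn)$ work. Summing over $g$ proves the claim.

*Scheduling.* At each time, spend a budget of $\tilde O(K+\log N)$ on the current unfinished jobs, shortest frame first. Frames are nested or disjoint. If a job with frame $I$ were unfinished at its end, the whole budget during $I$ would have gone to jobs inside $I$, contradicting the claim.

This fractional schedule is deterministic and online. Give each job a uniform threshold in $(0,K2^k]$, and perform its reset when the work on it reaches the threshold. The probability of doing so at a given time is the work received then, divided by $K2^k$. This proves (c). ∎

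## 5. The data structure

### 5.1 Cells and nodes

A *cell* is a set of items stored contiguously in a fixed order. Memory is a list of cells followed by the *loose* items, which belong to no generation. The layout is thus gap-free by definition, and only its cost needs analysis.

For deep $j$, let $h(j)\ge1$ be the largest $b$ with $P^2T_b\le2^j$. For shallow $j$, put $h(j)=0$. Cells belong to the following nodes. Each node has a conveyor and a *block weight* $\mu$.

- **The root** is node 1. It has $N=T_1$ blocks of one cell each, and $\mu=L$.
- **Exchange nodes** are numbered $b=2,\dots,h(L)$. The parent $a$ of $b$ is $b/2$ if $b$ is a power of two. Otherwise it is $b$ minus the largest power of two dividing $b$. Put
$$\sigma=b-a\le a,\quad r=T_a/P,\quad N=T_b/r,\quad K=4\sigma,\quad\mu=Lr/\sigma.$$
Each epoch of span $\sigma$ has its own queue. Every block $B$ has $r/L^2$ cells and a private *station* outside the conveyor. The station consists of a *partner block* $B'$ of $r/L^2$ cells, followed by $r$ *container* cells.
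- **Leaf $j$** has $2^j$ cells. If $j$ is deep, its parent is node $h(j)$ and each block has $T_{h(j)}$ cells. If $j$ is shallow, it has no parent and each block is one cell. Here $\mu$ is $L$ times the number of cells per block.

The root and leaves use one queue, formally with $K=4$. The tree has depth $O(\log L)$. Cells in blocks and partner blocks of exchange nodes are *heavy*. All other cells are *light*.

A block at level $k$ has *label* $K2^k\mu$. A station of node $b$ has label $L^3T_b$. Blocks and stations are contiguous and appear in order of decreasing label, with ties broken in a fixed way.

Except in shallow leaves, the cells of each node are grouped into *pages* of $L$ cells. In the root these groups are arbitrary. Elsewhere a page consists of consecutive cells of one block, one partner block, or one station's containers.

Let $W=C\log L$ for a sufficiently large constant $C$. Each cell has two *tiers* of slots, and each tier has $W$ out-slots and $W$ in-slots. A slot is a set of items.

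### 5.2 Placement

For deep $j$, let $\mathcal C_j$ consist of the cells of nodes $1,\dots,h(j)$ and of deep leaves of index at most $j$. For shallow $j$, it consists of the cells of leaf $j$. Node $b$ has at most $3LT_b$ cells. So $|\mathcal C_j|\le3\cdot2^j$, and at most $2^j/P$ of these cells are heavy.

When $G_j$ is built, each $y\in G_j$ independently chooses exactly one of the following placements, which determines its *base* cell. The parameter $\kappa=O(\log L)$ is fixed in §6.

1. Each slot of each cell of $\mathcal C_j$ is chosen with probability $\kappa\lambda_y$.
2. At each exchange node $b\le h(j)$, each block of queue $\operatorname{ep}_\sigma(j)$, and each partner of such a block, is chosen with probability $q_y=16ru_y$. The item is then a *token*. It picks a uniform index $i$ and is based in cell $i$ of the chosen block. It also picks a uniform container of the associated station as its *grave*.
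3. With the remaining probability, $y$ is based in a uniform cell of leaf $j$.

Option 1 has total probability $O(W\kappa\gamma)=o(1)$, and option 2 has total probability $O(P^{-2})$.

A token has three *possible bases*: cell $i$ of $B$, cell $i$ of $B'$, and its grave. Any other item has one. A given item has a heavy possible base with probability $O(1/P)$. Live items are stored at their bases unless moved by a transfer.

### 5.3 Transfers and exchanges

Let $x\in G_j$ and $c,c'\in\mathcal C_j$. An *$x$-transfer from $c$ to $c'$* occupies a free out-slot of $c$ and a free in-slot of $c'$. These must contain, respectively, the positive and negative items of a relation for $x$. The positive items move to the in-slot's cell and the negative items to the out-slot's cell. The net size moved is $x$. *Cancelling* the transfer reverses this.

We use first-tier slots if possible. Otherwise, for deep $j$, we use second-tier slots anywhere in the pages of $c$ and $c'$. If no choice works, the transfer is omitted. In all cases we call $c,c'$ its *ends*.

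Each ghost $x$ has a light *target* cell and an $x$-transfer from its target to its base. Its size is thus missing from its target rather than from its base.

At an exchange node, a *group* is a set of at most $r$ ghosts from one epoch. It is assigned a block $B$ of that epoch's queue, and its ghosts have distinct containers of $B$'s station as targets. Let $X$ be its total size. Its *exchange* moves net size $X$ from $B$ to $B'$ in two ways.

- It moves some live tokens between their possible bases in $B$ and $B'$.
- It makes at most $r/L^2$ *correction transfers*. The $i$th runs in either direction between the $i$th cells of the two blocks.

If no exchange exists, it is omitted. Together, a group's ghost transfers and exchange leave its station's total size unchanged.

*Undoing* an exchange cancels the corrections and restores the bases of the moved tokens, including any that have since died. Whenever a ghost's base changes, its transfer is re-created.

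### 5.4 Handling an update

The *clock* is the update number plus a uniformly random offset modulo a common multiple of the periods below.

**1. The update.** An inserted item becomes loose, and a deleted loose item is removed. If $y\in G_j$ is deleted, any transfer using $y$ is cancelled and re-created without it. Then $y$ becomes a ghost. It is delivered to the root if $j$ is deep, and to leaf $j$ otherwise.

**2. Delivery and flushing.** A ghost delivered to the root or a leaf takes the next unused cell of the current block as its target. A new block is requested when needed. A group delivered to an exchange node requests a block, and its exchange is made. In both cases the ghost transfers are created.

Each non-leaf node counts arrivals modulo its $N$, starting from an independent uniform value. The root counts ghosts, and exchange nodes count groups. When the counter reaches 0, the node is *flushed*:

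- Its ghosts' transfers are cancelled, its exchanges are undone, and its conveyor restarts.
- Each ghost goes to the child on the path to its generation's leaf.
- Ghosts going to an exchange node are split by epoch and then into groups of size $r$, with at most one smaller group per epoch.

Thus node $b$ holds at most $T_b$ ghosts.

**3. Refresh.** When $PT_b$ divides the clock, exchange node $b$ is *refreshed*. Its exchanges are undone, its dead tokens are based at their graves, and the exchanges are made again. All transfers with an end in the node are re-created.

**4. Rebuild.** Index $j$ is *due* in any of these cases.

- (i) $A2^j$ divides the clock.
- (ii) This update deleted an item of $G_j$, and a fresh coin of bias $\min(1,W2^{-j})$ succeeds.
- (iii) $2^j>W$, the clock is divisible by $2^{j-1}$, and $G_j$ has at least $2^{j-1}$ ghosts.

Take the largest due index $j$, if there is one, and do the following.

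- Cancel all transfers with an end in $\mathcal C_0\cup\dots\cup\mathcal C_j$, and undo the exchanges in nodes $b\le h(j)$.
- Discard the ghosts of $G_0,\dots,G_j$ and restart their leaves. Groups that lose ghosts keep their blocks.
- Apply Lemma 4 successively for indices $j,\dots,0$, starting with the loose items and the live items of these generations. The final remainder becomes loose.
- Place the new generations, and re-create the exchanges and the remaining ghosts' transfers.

Rule (i) and Lemma 4 give the first bound in (2) and leave at most $2A$ loose items. Rules (ii) and (iii) give the second bound.

## 6. Transfers and exchanges exist

The *schedule* consists of the clock, coins, counters and conveyor randomness. It determines the generations, ghosts, groups, targets and labels. **In this section we fix the schedule.** The items' placements are then independent.

A cell's *population* is $400AW$ plus the number of items having it as a possible base. This bounds the number of items stored there, since each of its $4W$ slots serves at most one transfer.

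**Lemma 8.** The expected population is $\tilde O(L)$ for a light cell and $\tilde O(L^3/\sigma)$ for a heavy cell. W.h.p. all populations are at most $L^4$. For $z\ge L$, the cells of label at most $z$ have total expected population $\tilde O(z)$.

*Proof.* Slots contribute $\tilde O(L)$ by (3), and option 3 contributes at most $4A$. Tokens contribute at most $32\sum u_y$ to a container and $32L^2\sum u_y$ to a heavy cell, where the sum is over one epoch. Lemma 6 and Chernoff's bound give the first two claims.

Every block thus has expected population $\tilde O(\mu)$. By Lemma 7(a), each conveyor contributes $\tilde O(z)$.

The conveyor of exchange node $b$ has labels in $[4LT_{a-1},4LT_b]$. Nodes of equal span have intervals $[a,b]$ with disjoint interiors. Leaf $j$ has labels in $[4L2^j/P^7,4L2^j]$. So only $O(\log L)$ conveyors have $z$ in their label range. The conveyors entirely below $z$, and the stations below $z$, contribute geometric sums. ∎

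The *load* of a cell is 1 plus the number of ghosts having it as a possible base. In a heavy cell, we count a token only if it died after the node's last refresh. Each cell is a target or a correction end at most once, so its load bounds the number of transfers with an end there.

The expected load is at most 3. Indeed, slots contribute $O(W\kappa\gamma)$, option 3 contributes at most 1, and graves contribute $O(\gamma)$. In a heavy cell of node $b$, at most $PT_b$ recent ghosts each contribute at most $32L^2/(P^2T_b)$ as tokens.

Pair the $i$th first-tier out-slot of $c$ with the $i$th first-tier in-slot of $c'$. A pair of slots is *good* if it contains a relation for $x$ with the required signs. An $x$-transfer is *easy* if both its ends have load at most $W/4$ and more than half of these $W$ pairs are good.

An easy transfer uses first-tier slots, because at most $W/2$ pairs are blocked. This also holds if it was created earlier. Loads only grow, and good pairs only disappear, until a refresh or rebuild re-creates the transfer.

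**Lemma 9.** Fix $x\in G_j$ and $c,c'\in\mathcal C_j$. Even conditioned on the placements of two ghosts, the transfer is easy with probability at least $1-P^{-10}$. If $j$ is deep, then w.h.p. it is not omitted.

*Proof.* We use the spread lemma [4, 5] in the following form. Suppose a random set has size at most $k\ge2$ and contains each $T$ with probability at most $\prod_{t\in T}\lambda_t$. Include each $t$ in a sample independently with probability $\min(1,C_0\lambda_t\log k)$, where $C_0$ is an absolute constant. Then the sample contains a possible value of the random set with probability at least $15/16$. Unequal $\lambda_t$ reduce to equal ones by replacing $t$ with $\lceil\lambda_t/q\rceil$ copies for small $q$; see also [6]. The constant $15/16$ follows from $1/2$ by four repetitions.

Set $\kappa=C_0\log(100A)$ and apply this to Lemma 5. In our placement, membership in the two slots is exclusive rather than independent, which only helps. To see this, fix all other items, and let $f(\cdot,\cdot)$ indicate success as a function of one item's two memberships. Relations repeat no item, so $f(1,1)=\max(f(1,0),f(0,1))$. Passing to exclusive membership changes $\mathbb Ef$ by
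$$(\kappa\lambda_y)^2\big(f(1,0)+f(0,1)-f(0,0)-f(1,1)\big)\ge0.$$

So each pair is bad with probability at most $1/16$. Slot memberships are negatively associated [8], and badness is a decreasing event. Among $n$ disjoint pairs, at least half are therefore bad with probability at most $2^n16^{-n/2}=2^{-n}$. This does not depend on where ghosts are placed.

Taking $n=W$ and applying Chernoff's bound to the two loads proves the first claim when $C$ is large. For the second, take the $n=LW$ second-tier pairs of the two pages. W.h.p. more than half are good and each page has total load at most $LW/4$, so a good pair is free. ∎

**Lemma 10.** Each exchange exists w.h.p.

*Proof.* Consider a group at node $b$, with indicator vector $\chi$ and total size $X$. Let $S$ be the union of the generations with $h(j)\ge b$, and let $E\subseteq S$ be the part in the group's epoch. Use coordinates $\psi$ for $S$.

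Let $w$ be the sum of the coarse weights on $S$ and the fine weights on $E$. Write $\eta=\eta_\sigma$ and $\eta'=\eta'_\sigma$. By Lemma 4 and monotonicity, $\partial_y\Phi(w)\le2\eta$ on $E$ and $\partial_y\Phi(w)\le2\eta'$ on $S$.

*Step 1: the average relation is small.* For $x\in E$, let $z^x$ be the Poisson difference vector for $w$, conditioned to have value $x$. Then
$$\mathbb Ez^x_y=\frac{w_y}2\cdot\frac{p_w(x-y)-p_w(x+y)}{p_w(x)}=w_y\langle\sin x\theta\sin y\theta\rangle\frac{p_w(0)}{p_w(x)}.$$
Split this mean as $f^x+g^x$ according to the fine and coarse parts of $w$. Since $\langle\sin^2y\theta\rangle\le2\partial_y\Phi$ and $p_w(0)\le2p_w(x)$, Cauchy–Schwarz gives
$$|f^x_y|\le8u_y,\qquad|g^x|\le8\sqrt{\eta\eta'}\,H/\eta'=O(L^{-5}).$$
The vector $f^x$ is supported on $E$.

*Step 2: eliminate ghosts.* By Lemma 6, the restriction of $f^x$ to $\Gamma$ has norm at most $1/2$. So the equation
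$$\alpha=\chi+\Big(\sum_x\alpha_xf^x\Big)\Big|_\Gamma$$
has a solution on $E$ with $|\alpha|\le2r$. Let $\zeta$ be the restriction of $\sum_x\alpha_xf^x$ to live items. Then $|\zeta_y|\le16ru_y=q_y$, and
$$\sum_x\alpha_x\,\mathbb E(\mathbf 1_x-z^x)=\chi-\zeta-\sum_x\alpha_xg^x.\tag{6}$$

*Step 3: round to an integer vector of value zero.* We use Maurey's sampling argument. Let $Y$ be a sum of $2r$ independent terms. Each is a fresh copy of $\operatorname{sign}(\alpha_x)(\mathbf 1_x-z^x)$ with probability $|\alpha_x|/(2r)$, and zero with the remaining probability. Then $Y$ is integral, has value zero, and has mean (6).

The moment bound (4), applied to $w$, gives $\mathbb E(1+|z^x|)^2=O((1+|w|)^2)$. Also $|w|\le2H/\eta$ and $r\ge P^{\sigma+3}$. Hence
$$\mathbb E|\psi(Y-\mathbb EY)|=O\big(D\sqrt r\,(1+|w|)\big)=O(rL^{-8}).$$
Including the last term of (6), some fixed outcome $Y$ satisfies
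$$|\psi(\chi-\zeta-Y)|=O(rL^{-4}).$$

*Step 4: realize $\zeta$ with tokens.* If $\zeta_y>0$ and $y$ is a token in $B$, move it with probability $\zeta_y/q_y$, setting $\xi_y=1$ when it moves. If $\zeta_y<0$ and $y$ is a token in $B'$, move it with probability $|\zeta_y|/q_y$, setting $\xi_y=-1$ when it moves. Otherwise set $\xi_y=0$.

The $\xi_y$ are independent with means $\zeta_y$, and their variances sum to at most $|\zeta|\le16rH$. By Bernstein's inequality, w.h.p. every coordinate of $\psi(\xi-\zeta)$ has absolute value at most $L^2\sqrt r$.

So the integer vector $\psi(\chi-\xi-Y)$ has $\ell_1$ norm at most $r/L^2$. Its value is $X-\operatorname{val}\xi$. This remaining amount is therefore a signed sum of at most $r/L^2$ items of $S$. Lemma 9 supplies a correction transfer for each of them w.h.p. ∎

## 7. The cost of an update

Everything is rebuilt at least once every $A2^L$ updates. A union bound over $2^{O(L)}$ events shows that w.h.p., throughout the current such period, all populations are at most $L^4$ and no deep transfer or exchange is omitted. An update moves at most $2^L$ items, so failure contributes $o(1)$ to the expected cost. We bound the cost on the complementary event.

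### Marking

We mark a suffix of memory, given by a bound on labels, and some intervals of cells. These cover every cell whose contents or label change. We ensure that the change in the cells' total sizes is a sum of terms of two kinds: terms supported in the suffix, and terms of sum zero supported in one marked interval. Unmarked items then keep their positions. It suffices to bound the marked population, since there are only $\tilde O(L)$ loose items.

When a ghost's transfer is created or cancelled, we mark its two ends. If it is not easy, we also mark their pages, if any, and the suffix of labels at most $P^8$. That suffix contains the root and all shallow leaves. The extra population is at most $P^9$, so by Lemma 9 it contributes $O(1/P)$ in expectation. For a token with a heavy base, we apply these estimates to both candidate cells.

By Lemma 8, the expected cost is $\tilde O(L)$ if the base is light, and $\tilde O(L^3)$ otherwise. These bounds hold conditioned on the schedule and on the placements of this ghost and one other. A heavy base has probability $O(1/P)$, and expected loads are $O(1)$. We obtain two estimates.

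- **(A)** Changing the transfer of a given ghost costs $\tilde O(L)$ in expectation.
- **(B)** Changing all ghost transfers with an end at a given cell costs $\tilde O(L)$ in expectation if the cell is light, and $\tilde O(L^3)$ if it is heavy.

The sum-zero condition holds for the following reasons.

- Re-creating a transfer has no net effect at either end.
- At a ghost's base, its transfer cancels the effect of the deletion, and a change of target has no net effect.
- Installing or removing a group has no net effect on its station, which we mark. Returning a dead token, with its transfer, has the same effect on sizes as returning a live one.

All remaining changes lie in the suffixes marked below.

### The update itself

By (A) and Lemmas 7 and 8, delivering a ghost to the root or a shallow leaf costs $\tilde O(L)$, since there $\log N=O(\log L)$.

We may also have to re-create a transfer that used the deleted item $y$. Condition on the placement of $y$, in a slot of cell $c$.

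- An easy ghost transfer using $y$ has an end at $c$, so (B) applies.
- Any other ghost transfer using $y$ has an end at $c$ or in its page. There are $O(L)$ candidates in expectation, each contributing $O(1/P)$.
- A correction transfer costs $O(L^5)$ and can use $y$ only if $c$ is heavy.

Since $c$ is heavy with probability $O(1/P)$, the total is $\tilde O(L)$.

### Flushes

Condition on the clock, coins and counters, and consider a flush of node $a$.

We mark the suffix of labels at most $4LT_a$, which contains its conveyor, and its stations in use. We also change at most $T_a$ ghost transfers. These cost $\tilde O(L)T_a$. Undoing the exchanges returns $O(T_a/P)$ dead tokens in expectation, because they all died after the last refresh. Each costs $\tilde O(L^3)$.

The exchange nodes among the children of $a$ all have $r=T_a/P$, and together receive at most $P+L^2$ groups. For each group we mark a station, of expected population $\tilde O(Lr)$, and the suffix containing the conveyor changes and the requested block. Here $K=4\sigma$ and $\log N=(\sigma+1)\log P$. By Lemmas 7 and 8, the suffix costs
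$$\tilde O(K+\log N)\,\mu=\tilde O(\sigma)\cdot Lr/\sigma=\tilde O(Lr).$$

Node $a$ has $O(\log L)$ leaf children. Each requests at most one block, at expected cost $\tilde O(L)T_a$, and its current block has label $4LT_a$. The flush thus costs $\tilde O(L)T_a$ in all.

Now remove the conditioning, and put $\varphi_b=T_b\Pr[\text{node }b\text{ is flushed in this update}]$. Then $\varphi_1\le1$. A node's counter is uniform and independent of its arrivals, and at most $N$ groups arrive in one update. Its flush probability is therefore the expected number of arriving groups divided by $N$. Summing over the exchange nodes with parent $a$ gives
$$\sum_b\varphi_b\le\frac{T_a}P(P+L^2)\Pr[a\text{ is flushed}]=\Big(1+\frac{L^2}P\Big)\varphi_a.$$
The tree has depth $O(\log L)$, so the sum of all $\varphi_b$ is $O(\log L)$. Flushes cost $\tilde O(L)$ in expectation.

### Refreshes

A refresh of node $b$ marks the suffix of labels at most $L^3T_b$ and re-creates the transfers at $O(LT_b)$ cells. By (B), it costs $\tilde O(L^4)T_b$. It has probability $1/(PT_b)$. The sum over all nodes is $o(1)$.

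### Rebuilds

A rebuild at index $j$ marks the suffix of labels at most $4L2^j$, which contains $\mathcal C_0,\dots,\mathcal C_j$. It re-creates the transfers at $O(2^j)$ cells, of which at most $2^j/P$ are heavy. Its expected cost is $\tilde O(L)2^j$. It remains to show
$$\sum_j2^j\Pr[j\text{ is due}]=\tilde O(1).$$

Rule (i) contributes at most $(L+1)/A\le1$. Rule (ii) contributes at most $W$, since the deleted item belongs to at most one generation.

For rule (iii), the clock condition has probability $2^{1-j}$. Condition on the clock. The current $G_j$ was built within the last $A2^j$ updates. The expected number of builds of $G_j$ in that period is $O(AW)$. Indeed, for indices at least $j$, rules (i) and (iii) act only at multiples of $2^{j-1}$, and rule (ii) acts with probability at most $W2^{-j}$ per update.

Each build survives $2^{j-1}$ of its own coins with probability at most $e^{-W/2}$. So the cases of rule (iii) not already counted under (ii) contribute $O(LAWe^{-W/2})=o(1)$.

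Every part of the update thus moves $\tilde O(L)$ items in expectation. This proves Theorem 2, and with it Theorem 1. ∎
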